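\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\dbar}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}

\title[Complex zeros of ergodic eigenfunctions]{Complex zeros of ergodic eigenfunctions without Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give an elementary proof of Zelditch's limit formula
$\frac{1}{\lambda_j}[Z_{\phi_j^{\C}}]\to\frac{i}{\pi}\ddbar|\xi|_g$
for the complex zeros of a quantum ergodic sequence of eigenfunctions on a compact real analytic Riemannian manifold. The growth of $\phi_j^{\C}$ is bounded above by rescaling at a maximum and applying Liouville's theorem. It is bounded below by the maximum principle in a strip. The wave kernel, the Szeg\H{o} projector and Fourier integral operators are not used.
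\end{abstract}

\maketitle

\section{Introduction}

On a compact real analytic Riemannian manifold, the nodal set of an eigenfunction of frequency $\lambda$ has hypersurface measure comparable to $\lambda$ \cite{DF}. It is much harder to say where this measure lies. Zelditch \cite{Z1} found that for quantum ergodic eigenfunctions the question has an exact answer in the complex domain. The purpose of this article is to prove his theorem by classical function theory.

We first fix notation. Let $(M,g)$ be a compact connected real analytic Riemannian manifold of dimension $m$, without boundary, and let
$$\Delta\phi_j=\lambda_j^2\phi_j,\qquad \|\phi_j\|_{L^2(M)}=1,\qquad 0<\lambda_j\to\infty .$$
The $\phi_j$ may be real or complex valued. The sequence is called {\it quantum ergodic} if
\begin{equation}\label{QE}
\langle A\phi_j,\phi_j\rangle\to\int_{S^*M}\sigma_A\,d\mu\qquad\mbox{for all } A\in\Psi^0(M),
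\end{equation}
where $\sigma_A$ is the principal symbol and $\mu$ is the Liouville probability measure.

Put $\tau=|\xi|_g$. A {\it Grauert tube} is a ball bundle $X=B^*_{\epsilon_0}M=\{\tau<\epsilon_0\}$ carrying the adapted complex structure of Guillemin-Stenzel and Lempert-Sz\H{o}ke \cite{GS,LS}. The eigenfunctions have holomorphic continuations $\phi_j^{\C}$ to a common Grauert tube \cite{Bou}. Throughout, $X$ is any tube on which the $\phi_j^{\C}$ are defined. Its radius need not be small, and it may be maximal, as in \cite{Z1} (see \S\ref{FINAL}). No estimate on the continuations is assumed. We write $[Z_{\phi_j^{\C}}]$ for the current of integration over the zero divisor of $\phi_j^{\C}$, and we set
$$v_j=\frac{1}{\lambda_j}\log|\phi_j^{\C}| .$$

The result to be proved is:

\begin{theo}[Zelditch \cite{Z1}]\label{ZERO}
If $\{\phi_j\}$ is quantum ergodic, then $v_j\to|\xi|_g$ in $L^1_{loc}(X)$, and for every $\epsilon<\epsilon_0$,
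$$\frac{1}{\lambda_j}[Z_{\phi_j^{\C}}]\to\frac{i}{\pi}\ddbar|\xi|_g\qquad\mbox{weakly on } B^*_{\epsilon}M .$$
The convergence holds against continuous test forms of bidegree $(m-1,m-1)$.
\end{theo}

We order $\partial$ and $\dbar$ so that the limit is a positive current. Its explicit form, as stated in \cite{Z1}, is recovered in \S\ref{FINAL}. Nothing is assumed about the geodesic flow. When the flow is ergodic, the quantum ergodicity theorem supplies (\ref{QE}) along a density one subsequence of any orthonormal eigenbasis.

\subsection{Outline of the proof and earlier work}

Since $v_j$ is plurisubharmonic, the theorem follows quickly from two one-sided bounds. The first holds for every sequence of eigenfunctions.

\begin{lem}\label{UPPER}
For every $\epsilon<\epsilon_0$, we have $\displaystyle\limsup_{j\to\infty}\,\sup_{\tau\le\epsilon}\,(v_j-\tau)\le0$.
\end{lem}

To prove it, we rescale $\phi_j^{\C}$ about a point where it is largest relative to a weight slightly steeper than $e^{\lambda_j\tau}$. If this point were many wavelengths from $M$, the limit would be an exponential whose frequency is too high for the eigenvalue equation. So the point is close to $M$, where the $L^2$ normalization controls $\phi_j^{\C}$.

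\begin{lem}\label{LOWER}
If $\{\phi_j\}$ is quantum ergodic, then $\displaystyle\liminf_{j\to\infty}\,\sup_{U}\,(v_j-\tau)\ge0$ for every non-empty open set $U\subset X$.
\end{lem}

Here we restrict $\phi_j^{\C}$ to the complexified geodesics through $U$ and take the $L^2$ norm over this family of geodesics. By the maximum principle, a loss of growth on $U$ forces a growth rate $\theta\lambda_j$ with $\theta<1$ all the way down to the real axis. Within a bounded number of wavelengths of that axis, however, the norm can be computed from (\ref{QE}) and Taylor's formula, and it grows faster.

We now compare this with the earlier arguments. The proof in \cite{Z1}, its later exposition in \cite{Z4} and its small scale refinement in \cite{CZ} rest on Boutet de Monvel's theorem that the continued Poisson kernel is an elliptic Fourier integral operator with complex phase \cite{Bou,Z2,Leb}. Toeplitz operators on $\partial B^*_\epsilon M$ are conjugated by it to pseudodifferential operators on $M$, and a symbol calculation transfers quantum ergodicity to the complex domain. We know of no earlier proof that avoids this theory. The present one needs neither the theorem nor the calculation, because Lemma \ref{LOWER} asks for much less than equidistribution of mass.

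Several ingredients are borrowed. The passage from growth to zeros is that of Nonnenmacher-Voros \cite{NV} and Shiffman-Zelditch \cite{SZ}, and is also used in \cite{Z1}. The estimate of Lemma \ref{UPPER} is known from the Poisson kernel \cite{Bou,GLS,Z2}. Rescaling at a weighted maximum is a standard device, as in Zalcman's lemma \cite{Za}. The closest precedent for Lemma \ref{LOWER} is \cite{Z3}, where growth along a single complexified geodesic of a surface is detected from the top frequencies of the real restriction. That argument uses a quantum ergodic restriction theorem and the Toeplitz calculus. Averaging over an open set of geodesics lets us use (\ref{QE}) directly. The expansion of a holomorphic continuation in powers of the geodesic vector field appears in Hall-Kirwin \cite{HK}.

\section{\label{AC}The eigenvalue equation in a Grauert tube}

We identify $TM$ with $T^*M$ by the metric and use the following standard facts about the geometry of $X$ \cite{GS,LS,L}.

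\begin{enumerate}
\item[(a)] $X$ is a complexification of its zero section $M$, and $\rho=\tau^2$ is real analytic and strictly plurisubharmonic on $X$.
\item[(b)] The geodesic $\gamma_\omega$ with initial vector $\omega\in SM$ continues to a holomorphic map of the strip $\{|\Im z|<\epsilon_0\}$ into $X$, given by $\gamma_\omega(t+is)=s\dot\gamma_\omega(t)$. In particular $\tau(\gamma_\omega(z))=|\Im z|$.
\item[(c)] Near $M$, in complexified real coordinates, $\rho(z)=-\frac14r^2(z,\bar z)$, where $r^2$ is the holomorphic continuation of the squared distance.
\end{enumerate}
Since $\tau$ is a norm on the fibers, it is locally Lipschitz and locally comparable to the distance to $M$, and its second derivatives are locally $O(1/\tau)$.

In holomorphic coordinates we write $\partial_k=\partial/\partial z_k$ and sum over repeated indices. The continuation of the metric and its singularities have been studied in \cite{AB,So}. The little that we need is proved in the next lemma.

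\begin{lem}\label{EQN}
The inverse metric $g^{kl}$ extends to a holomorphic symmetric tensor on $X$, and
\begin{equation}\label{EIK}
g^{kl}\,(2\partial_k\tau)(2\partial_l\tau)=-1\qquad\mbox{on } X\setminus M .
\end{equation}
In every chart, $D=\det(g^{kl})$ is not identically zero, and
\begin{equation}\label{PDE}
D\left(\partial_k(g^{kl}\partial_l\phi_j^{\C})+\lambda_j^2\phi_j^{\C}\right)=\tfrac12\,g^{kl}\,\partial_kD\;\partial_l\phi_j^{\C}.
\end{equation}
\end{lem}

\begin{proof}
The Gauss lemma gives $g^{kl}(x)\,\partial_{x_k}r^2\,\partial_{x_l}r^2=4r^2$ for $r=r(x,y)$. Continuing this identity to $(x,y)=(z,\bar z)$ and using (c), we obtain near $M$
\begin{equation}\label{EIKRHO}
g^{kl}\,\partial_k\rho\,\partial_l\rho=-\rho .
\end{equation}
By (a), every chart of $X$ has unique real analytic $(0,1)$ vector fields $L^k$ with $L^k(\partial_l\rho)=\delta^k_l$. They annihilate holomorphic functions, so applying $L^kL^l$ to (\ref{EIKRHO}) gives $g^{kl}=-\frac12L^kL^l\rho$ near $M$. Under a change of chart the $L^k$ transform by the holomorphic Jacobian, which they annihilate. Hence $-\frac12L^kL^l\rho$ is a real analytic tensor on all of $X$. Near $M$ it is holomorphic and symmetric and satisfies (\ref{EIKRHO}), so the same is true everywhere. Dividing (\ref{EIKRHO}) by $\rho$ gives (\ref{EIK}).

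The set $\{D\ne0\}$ contains $M$ and is the complement of an analytic subset, so it is dense and connected. The Laplacian of $g^{kl}$ is a holomorphic differential operator on this set, and the eigenvalue equation persists there by the identity theorem. Written in coordinates and multiplied by $D$, it is (\ref{PDE}), which then holds everywhere by continuity.
\end{proof}

\section{Proof of Lemma \ref{UPPER}}

Fix $R$ with $\epsilon<R<\epsilon_0$, fix $\eta>0$, and put
$$h(s)=s-\eta\log(1-s/R),\qquad 0\le s<R .$$
We will show that, with $C$ independent of $j$,
\begin{equation}\label{BOUND}
|\phi_j^{\C}|\,e^{-\lambda_jh(\tau)}\le C\lambda_j^{m/2}\qquad\mbox{on }\{\tau<R\}.
\end{equation}
This implies the lemma, since $h(s)\to s$ uniformly on $[0,\epsilon]$ as $\eta\to0$.

The left side of (\ref{BOUND}) tends to $0$ as $\tau\to R$, so it attains a positive maximum at some point $p_j$. Since $h\ge0$, it suffices to show that every subsequence has a further subsequence along which $|\phi_j^{\C}(p_j)|=O(\lambda_j^{m/2})$. We may therefore pass to subsequences freely.

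\subsection{Rescaling at the maximum}

Put $\tau_j=\tau(p_j)$ and
$$\Lambda_j=\lambda_jh'(\tau_j)=\lambda_j\Big(1+\frac{\eta}{R-\tau_j}\Big).$$
We may assume that $p_j\to p\in\{\tau\le R\}$ and that
\begin{equation}\label{BETA}
\lambda_j/\Lambda_j\to\beta,\qquad 0\le\beta\le(1+\eta/R)^{-1}<1 .
\end{equation}
Take holomorphic coordinates near $p$, chosen so that $M$ corresponds to $\R^m$ if $p\in M$. Define
$$F_j(w)=\frac{\phi_j^{\C}(p_j+w/\Lambda_j)}{\phi_j^{\C}(p_j)},\qquad
T_j(w)=\Lambda_j\big(\tau(p_j+w/\Lambda_j)-\tau_j\big).$$

Let $w$ range over a bounded subset of $\C^m$. Then $T_j$ is bounded, since $\tau$ is Lipschitz. Moreover $\Lambda_j(R-\tau_j)\ge\eta\lambda_j\to\infty$. So for $s=\tau_j+O(1/\Lambda_j)$ we have $(R-s)/(R-\tau_j)\to1$, and therefore $s<R$ and $h'(s)/h'(\tau_j)\to1$. The maximality of $p_j$ and the mean value theorem now give
\begin{equation}\label{FJ}
\log|F_j(w)|\le\lambda_j\Big(h\big(\tau_j+T_j(w)/\Lambda_j\big)-h(\tau_j)\Big)=T_j(w)+o(1).
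\end{equation}
By Montel's theorem we may assume that $F_j$ converges locally uniformly to an entire function $F$ with $F(0)=1$.

\subsection{The maximum lies near $M$}

We claim that $\Lambda_j\tau_j$ is bounded. If not, we may assume that $\Lambda_j\tau_j\to\infty$ and that the bounded vectors $\zeta^{(j)}=2\partial\tau(p_j)$ converge to some $\zeta\in\C^m$. By (\ref{EIK}),
\begin{equation}\label{ZETA}
g^{kl}(p)\,\zeta_k\zeta_l=-1 .
\end{equation}
Taylor's formula gives $T_j(w)=\Re(\zeta^{(j)}\cdot w)+O\big(1/(\Lambda_j\tau_j)\big)$. Hence $|F(w)|\le|e^{\zeta\cdot w}|$ by (\ref{FJ}), and Liouville's theorem shows that
$$F(w)=e^{\zeta\cdot w}.$$

If $D(p)\neq0$, rescaling (\ref{PDE}) and passing to the limit gives $g^{kl}(p)\partial_k\partial_lF+\beta^2F=0$. By (\ref{ZETA}) this means $\beta^2=1$, contrary to (\ref{BETA}).

The same conclusion holds if $D$ vanishes at $p$, say to order $N$. Let $D_j(w)=D(p_j+w/\Lambda_j)$, and let $c_j$ be the largest modulus of its Taylor coefficients at $0$ of degree at most $N$. Then $c_j\ge c\Lambda_j^{-N}$ for some $c>0$ and all large $j$, while the Taylor remainder is $O(\Lambda_j^{-N-1})$ on bounded sets. So a subsequence of $D_j/c_j$ converges locally uniformly to a polynomial $Q\ne0$. Rescaling (\ref{PDE}) and dividing by $c_j$, we obtain in the limit
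$$(\beta^2-1)\,Q=\tfrac12\,g^{kl}(p)\,\zeta_l\,\partial_kQ .$$
Comparing terms of top degree gives $\beta^2=1$ again. The claim is proved.

\subsection{The $L^2$ normalization}

The claim implies that $\tau_j\to0$, so $p\in M$ and $\Lambda_j=O(\lambda_j)$. It also shows that the vectors $y_j=\Lambda_j\Im p_j$ are bounded, and we may assume that $y_j\to y$. For $u\in\R^m$ with $|u|\le 1$, the point $p_j+(u-iy_j)/\Lambda_j$ lies in $M$. Integrating $|\phi_j|^2$ over these points gives
$$1\ \ge\ c\,\Lambda_j^{-m}\,|\phi_j^{\C}(p_j)|^2\int_{|u|\le1}|F_j(u-iy_j)|^2\,du$$
with $c>0$ independent of $j$. The integral tends to $\int_{|u|\le1}|F(u-iy)|^2du$, which is positive because $F$ is entire and not identically zero. Thus $|\phi_j^{\C}(p_j)|=O(\lambda_j^{m/2})$, as required. \qed

\section{Proof of Lemma \ref{LOWER}}

Suppose that the lemma fails. After passing to a subsequence, which is still quantum ergodic, there is $\delta>0$ with
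\begin{equation}\label{LOSS}
v_j\le\tau-\delta\qquad\mbox{on $U$, for all $j$}.
\end{equation}
By (b), $U$ contains a point $\gamma_{\omega_0}(ib)$ with $0<b<\epsilon_0$. Choose $a>0$ and a smooth function $\chi:SM\to[0,1]$ with $\chi(\omega_0)=1$, such that $\gamma_\omega$ maps the segment $I=[-a,a]+ib$ into $U$ for every $\omega\in\operatorname{supp}\chi$.

Let $d_x\omega$ be the rotation invariant probability measure on $S_xM$. The measure $d\omega=d_x\omega\,d\mathrm{vol}(x)$ on $SM$ is invariant under the geodesic flow. We regard
$$f_j(z):\ \omega\mapsto\phi_j^{\C}(\gamma_\omega(z))$$
as a holomorphic function of $z$ with values in the Hilbert space $L^2(SM,\chi\,d\omega)$.

\subsection{The maximum principle in a strip}

The function $u_j(z)=\lambda_j^{-1}\log\|f_j(z)\|$ is subharmonic, since $f_j$ is holomorphic, and it is bounded above on $\{|\Im z|\le b\}$. Given $\kappa>1$, we have for all large $j$
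$$u_j\le0\ \mbox{ on }\R,\qquad u_j\le\kappa b\ \mbox{ on }\R\pm ib,\qquad u_j\le\kappa b-\delta\ \mbox{ on }I .$$
The first bound follows from the invariance of $d\omega$ and $\|\phi_j\|_{L^2}=1$, the second from Lemma \ref{UPPER}, and the third from (\ref{LOSS}).

Let $H$ be the harmonic measure of $I$ in the strip $\{0<\Im z<b\}$. The maximum principle for subharmonic functions bounded above in a strip gives
$$u_j(z)\le\kappa|\Im z|\quad(|\Im z|\le b),\qquad u_j(z)\le\kappa\Im z-\delta H(z)\quad(0<\Im z<b).$$
By the Poisson formula for the strip,
$$H(is)=\frac1{2b}\int_{-a}^{a}\frac{\sin(\pi s/b)\,dt}{\cosh(\pi t/b)+\cos(\pi s/b)}\ \ge\ cs\qquad(0<s\le b/2),$$
where $c>0$ depends only on $a$ and $b$. We now fix $\kappa>1$ so close to $1$ that $\theta:=\kappa-c\delta<1$. For large $j$, the rescaled functions $G_j(w)=f_j(w/\lambda_j)$ then satisfy
\begin{align}
\|G_j(w)\|&\le e^{\kappa|w|}&&(|w|\le b\lambda_j),\label{GONE}\\
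\|G_j(iy)\|&\le e^{\theta y}&&(0<y\le b\lambda_j/2).\label{GTWO}
\end{align}

\subsection{Growth at the wavelength scale}

We compute the limit of $\|G_j(iy)\|^2$ from the Taylor series at $0$. In local coordinates, for $\omega\in S_xM$,
$$\frac{d^k}{dt^k}\Big|_{t=0}\phi(\gamma_\omega(t))=(\omega\cdot\partial_x)^k\phi(x)+\mbox{terms of lower order in }\phi,$$
with coefficients smooth on $SM$. Integrating over $S_xM$ and then by parts on $M$, we obtain
$\langle f_j^{(k)}(0),f_j^{(l)}(0)\rangle=\langle P_{kl}\phi_j,\phi_j\rangle$.
Here $P_{kl}$ is a differential operator of order at most $k+l$, independent of $j$, whose symbol in that order is
$$\int_{S_xM}\big(i\xi(\omega)\big)^k\big(-i\xi(\omega)\big)^l\,\chi(\omega)\,d_x\omega .$$
Applying (\ref{QE}) to $P_{kl}(1+\Delta)^{-(k+l)/2}$ gives
\begin{equation}\label{MOMENTS}
\langle G_j^{(k)}(0),G_j^{(l)}(0)\rangle\to\int_{-1}^1(iq)^k(-iq)^l\,d\nu(q),
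\end{equation}
where $\nu$ is the image of the positive measure $\chi(\omega)\,d_x\omega\,d\mu(x,\xi)$ under the map $q=\xi(\omega)$. Since $\mu$ has full support and $\chi(\omega_0)=1$, every neighborhood of the point $(\xi,\omega)=(-\omega_0,\omega_0)$ has positive mass. Hence
\begin{equation}\label{SUPP}
-1\in\operatorname{supp}\nu .
\end{equation}

Fix $y>0$. By (\ref{GONE}) and Cauchy's estimate on the circle $|w|=2y$, once $j$ is large we have $\|G_j^{(k)}(0)\|\,y^k/k!\le2^{-k}e^{2\kappa y}$ for all $k$. So we may apply (\ref{MOMENTS}) term by term:
$$\|G_j(iy)\|^2=\sum_{k,l\ge0}\frac{(iy)^k(-iy)^l}{k!\,l!}\,\langle G_j^{(k)}(0),G_j^{(l)}(0)\rangle\ \to\ \int_{-1}^1e^{-2yq}\,d\nu(q).$$
By (\ref{GTWO}), it follows that $\int e^{-2y(q+\theta)}d\nu(q)\le1$ for every $y>0$. Letting $y\to\infty$, we see that $\nu$ vanishes on $\{q<-\theta\}$. Since $\theta<1$, this contradicts (\ref{SUPP}). \qed

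\section{Proof of Theorem \ref{ZERO}}

Let $K$ be a compact subset of a holomorphic chart. By Lemma \ref{UPPER}, there are numbers $e_j\to0$ such that $\tau+e_j-v_j\ge0$ on a fixed neighborhood of $K$. Let $B$ be a coordinate ball of small radius $r$ centered in $K$. By Lemma \ref{LOWER}, there are points $p_j\in B$ with $v_j(p_j)\ge\tau(p_j)-o(1)$.

The ball $B_j$ of radius $2r$ about $p_j$ contains $B$. Since $v_j$ is subharmonic and $\tau$ is Lipschitz,
\begin{align*}
\int_B(\tau+e_j-v_j)&\le\int_{B_j}(\tau+e_j-v_j)\\
&\le|B_j|\,\big(\tau(p_j)+Cr+e_j-v_j(p_j)\big)\le C'r^{2m}\big(r+o(1)\big),
\end{align*}
with $C,C'$ independent of $B$ and $r$. Covering $K$ by $O(r^{-2m})$ such balls gives $\limsup_j\int_K|v_j-\tau|=O(r)$. As $r$ is arbitrary, $v_j\to\tau$ in $L^1_{loc}(X)$.

The Poincar\'e-Lelong formula now yields
$$\frac1{\lambda_j}[Z_{\phi_j^{\C}}]=\frac i\pi\ddbar v_j\to\frac i\pi\ddbar\tau$$
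in the sense of distributions on $X$. These currents are positive, so their masses are locally uniformly bounded, and the convergence extends to continuous forms of compact support. The limit is smooth near $\{\tau=\epsilon\}$ and puts no mass on that hypersurface. Hence one may also integrate over $B^*_\epsilon M$ any form that is continuous on its closure. \qed

\subsection{\label{FINAL}Final remarks}

\noindent{\bf (i)} Let $\omega_g=i\ddbar\rho$ be the K\"ahler form, and let $\alpha=\Im\dbar\rho$, which is the canonical one-form \cite{GS,LS}. Since $d\rho\wedge\alpha=-i\,\partial\rho\wedge\dbar\rho$, the chain rule gives on $X\setminus M$
$$\frac i\pi\ddbar|\xi|_g=\frac{\omega_g}{2\pi|\xi|_g}+\frac{d|\xi|_g^2\wedge\alpha}{4\pi|\xi|_g^3}.$$
This is the expression in \cite{Z1}. For $m\ge2$ it holds on all of $X$, because $\tau\in W^{2,1}_{loc}$. For $m=1$ the limit is $1/\pi$ times arc length on $M$, in agreement with the spacing of the zeros of $\sin\lambda x$.

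\medskip

\noindent{\bf (ii)} Liouville measure entered the limit (\ref{QE}) only through its full support, in (\ref{SUPP}). Since we may pass to a subsequence in the proof of Lemma \ref{LOWER}, the theorem holds whenever every quantum limit of $\{\phi_j\}$ has full support in $S^*M$. By \cite{DJN}, this is so for every sequence of eigenfunctions on an oriented surface of negative curvature. A related extension, to quantum limits with a Haar component, is given in \cite{Z2}.

\medskip

\noindent{\bf (iii)} Two maximal radii are distinguished in \cite{Z2}: one for the adapted complex structure and one for the continuation of the eigenfunctions. They are treated as equal in \cite{Z1}. Our proof does not depend on their equality, since it applies on every tube on which both sides of the limit formula are defined.

In general the second radius can be the smaller one. Sz\H{o}ke's metrics $dt^2+\sin^2t\,(1+a\sin^2t)^{-1}d\vartheta^2$ on $S^2$, $a>0$, have tubes of infinite radius \cite{Sz}. A rotation invariant eigenfunction satisfies
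$$u''+\frac{\cot t}{1+a\sin^2t}\,u'+\lambda^2u=0 .$$
If it continued to the whole tube, then by (b) its restriction $u(t)$ to a meridian would be entire and $2\pi$-periodic. In the variable $e^{it}$ the origin is a regular singular point with exponents $\pm\lambda$, so $\lambda$ would be an integer. But for small $a$ one of these eigenvalues $\lambda^2$ is close to $2$.

\end{document}
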